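# Cut and join: a direct proof of the Mundey–Sims theorem on the homology of Zappa–Szép products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mundey and Sims proved that three chain complexes attached to a matched pair of small categories are naturally chain homotopy equivalent, by three explicit maps. We give a self-contained proof in which one closed formula supplies all the homotopies: cut a word in two, apply the map to the second piece, and join the pieces again. The proof uses neither the acyclic models theorem nor the Eilenberg–Zilber theorem.

## 1. The theorem

### Matched pairs

Categories are small, objects are identified with identity morphisms, and $ee'$ is defined when $s(e)=r(e')$.

A *matched pair* consists of categories $\mathcal C,\mathcal D$ with the same objects, together with elements $c\triangleright d\in\mathcal D$ and $c\triangleleft d\in\mathcal C$ for each composable pair $(c,d)\in\mathcal C\times\mathcal D$. The pair $(c\triangleright d,c\triangleleft d)$ must be composable, with range $r(c)$ and source $s(d)$, and

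$$
\begin{gathered}
1\triangleright d=d,\qquad 1\triangleleft d=1,\qquad c\triangleright 1=1,\qquad c\triangleleft 1=c,\\
(cc')\triangleright d=c\triangleright(c'\triangleright d),\qquad (cc')\triangleleft d=(c\triangleleft(c'\triangleright d))(c'\triangleleft d),\\
c\triangleleft(dd')=(c\triangleleft d)\triangleleft d',\qquad c\triangleright(dd')=(c\triangleright d)((c\triangleleft d)\triangleright d').
\end{gathered}
$$

A morphism of matched pairs is a pair of functors that agree on objects and preserve $\triangleright$ and $\triangleleft$. A *swap* replaces adjacent entries $(c,d)$ of a composable string by $(c\triangleright d,c\triangleleft d)$.

The *Zappa–Szép product* $\mathcal E=\mathcal C\bowtie\mathcal D$ is the category of formal products $dc$, with
$$(d_1c_1)(d_2c_2)=d_1(c_1\triangleright d_2)\cdot(c_1\triangleleft d_2)c_2.$$
For associativity, let $(c_1,d_2)$ and $(c_2,d_3)$ swap to $(d_2',c_1')$ and $(d_3',c_2')$. Both bracketings of a triple product then equal $d_1d_2'(c_1'\triangleright d_3')\cdot(c_1'\triangleleft d_3')c_2'c_3$.

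Thus $\mathcal C$ and $\mathcal D$ are subcategories of $\mathcal E$, every morphism factors uniquely as $dc$, and $cd=(c\triangleright d)(c\triangleleft d)$.

### The three complexes

All complexes are unnormalised, and strings of length zero are objects.

The *categorical complex* $C^{\bowtie}$ is the chain complex of the nerve of $\mathcal E$. So $C_n^{\bowtie}$ is free abelian on the composable strings $(d_1c_1,\dots,d_nc_n)$, and its differential is the usual alternating sum of faces.

Let $C_{p,q}$ be free abelian on the composable strings $(c_1,\dots,c_p;d_1,\dots,d_q)$. It has two families of faces.

- The face $\partial_i^h$ drops $c_1$ if $i=0$, and multiplies $c_i$ by $c_{i+1}$ if $0<i<p$. If $i=p$, it swaps $c_p$ past all the $d$'s and then drops it.
- The face $\partial_j^v$ drops $d_q$ if $j=q$, and multiplies $d_j$ by $d_{j+1}$ if $0<j<q$. If $j=0$, it swaps $d_1$ past all the $c$'s and then drops it.

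The *total* and *diagonal* complexes are
$$
\begin{aligned}
C_n^{\mathrm{Tot}}&=\bigoplus_{p+q=n}C_{p,q},&\partial&=\sum_i(-1)^i\partial_i^h+(-1)^p\sum_j(-1)^j\partial_j^v,\\
C_n^{\Delta}&=C_{n,n},&\partial&=\sum_i(-1)^i\partial_i^h\partial_i^v .
\end{aligned}
$$
In [MS] the sign $(-1)^p$ is written into the vertical operators. We put it in the total differential, so that diagonal faces carry no sign, as in the computations of [MS, §§5.3–5.5].

### The three maps

The maps of [MS, §5.1] form a triangle
$$C^{\mathrm{Tot}}\xrightarrow{\ \nabla\ }C^{\Delta}\xrightarrow{\ \Pi\ }C^{\bowtie}\xrightarrow{\ \Psi\ }C^{\mathrm{Tot}}.$$

- $\nabla$ is the shuffle map. On $C_{p,q}$ it is a sum over the $p$-element subsets $I\subseteq\{1,\dots,p+q\}$, each taken with the sign of its shuffle. The term for $I$ pads the $c$'s and the $d$'s with identities to length $p+q$, putting the $c$'s at the positions in $I$ and the $d$'s at the positions outside $I$.
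- $\Pi$ uses swaps to turn a string of type $\mathcal C^n\mathcal D^n$ into one of type $(\mathcal D\mathcal C)^n$.
- $\Psi=\sum_{p+q=n}\Psi_{p,q}$ in degree $n$. Here $\Psi_{p,q}$ uses swaps to turn a string of type $(\mathcal D\mathcal C)^p(\mathcal D\mathcal C)^q$ into one of type $\mathcal D^p\mathcal C^p\mathcal D^q\mathcal C^q$, and keeps the middle part $\mathcal C^p\mathcal D^q$.

Section 3 shows that the order of the swaps does not matter.

**Theorem** (Mundey–Sims [MS, Theorem 5.3 and Corollary 5.4]). *The maps $\nabla,\Pi,\Psi$ are chain maps, natural in the matched pair. Each of*
$$\Psi\Pi\nabla,\qquad \nabla\Psi\Pi,\qquad \Pi\nabla\Psi$$
*is naturally chain homotopic to the identity. Hence each of the three maps is a natural chain equivalence, with the composite of the other two as homotopy inverse. They induce natural isomorphisms*
$$H_\bullet^{\bowtie}\cong H_\bullet^{\Delta}\cong H_\bullet^{\mathrm{Tot}},$$
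*and likewise in cohomology with coefficients in any abelian group.*

## 2. Previous work and what is new

The only proof of the full statement that I know is the original one. It extends the actions to path categories and constructs model matched pairs. It then proves two acyclicity results and two freeness results, and applies the acyclic models theorem to compare $C^{\bowtie}$ with $C^\Delta$. The comparison with $C^{\mathrm{Tot}}$ is imported from the Dold–Puppe form of the Eilenberg–Zilber theorem [DP]. Further calculations identify $\Pi$ and $\Psi$ with the resulting equivalences.

The homology isomorphisms can also be assembled from general theorems. One identifies the nerve of $\mathcal E$ with an Artin–Mazur codiagonal, as del Hoyo does for split fibrations [dH, §4.3]. One then quotes [DP] and the Cegarra–Remedios theorem that the diagonal and codiagonal are weakly equivalent ([CR]; see also [St]). This leaves the work inside two cited theorems, and a weak equivalence does not by itself provide natural chain homotopies. Related comparisons appear in [BSV] for groups, [AN] for groupoids, and [SW] for twisted tensor products of algebras.

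**What is new** is the proof, together with closed formulas for all three homotopies on the unnormalised complexes. A generator of $C_n^\Delta$ is a square diagram in $\mathcal E$, and a generator of $C_n^{\bowtie}$ is a triangular one. The main observation is that the cut-and-join homotopy for the square *never leaves the triangle*, so it serves for both complexes. The same formula also handles $C^{\mathrm{Tot}}$. There is no recursion on degree, no choice of fillers for cycles, and no passage to normalised chains. No outside result is used.

The ingredients have precedents. Diagrams of commuting squares are standard for matched pairs [AN]. Our triangles are the model categories of [MS, §3.3] in other coordinates, and the triangular case of Lemma 1 corresponds to their universal property there. Lemma 2 is classical [EM]. Homotopies built from the Alexander–Whitney cut and the join are used by Brumfiel, Medina-Mardones and Morgan [BMM]; see [BM, §9] for their relation to acyclic models. We prove everything we need.

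## 3. Generators are grids

Write $[n]=\{0,\dots,n\}$. "Increasing" always means weakly increasing. A *shape* is one of the following subposets of $\mathbb N^2$:
$$R_{p,q}=[p]\times[q],\qquad T_n=\{(i,j):0\le i\le j\le n\}.$$
We regard a poset as a category with one morphism of range $u$ and source $v$ whenever $u\le v$. A *grid* on a shape $\Omega$ is a functor $x:\Omega\to\mathcal E$ that sends horizontal morphisms (those with $j$ constant) into $\mathcal C$ and vertical morphisms into $\mathcal D$.

A *path* moves by unit steps to the right or upwards. Its *sign* is $(-1)^N$, where $N$ counts the pairs consisting of a vertical step and a later horizontal step. This is the sign of the corresponding shuffle.

The *base path* of $R_{p,q}$ runs along the bottom and then up the right side. The base path of $T_n$ is the staircase $(0,0),(0,1),(1,1),\dots,(n,n)$. Here is a grid on $T_2$, whose base path reads $d_1,c_1,d_2,c_2$.

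```
(0,2) --c1◁d2-- (1,2) ---c2--- (2,2)
  |               |
c1▷d2             d2
  |               |
(0,1) ----c1--- (1,1)
  |
  d1
  |
(0,0)
```

**Lemma 1.** *Reading along the base path identifies the grids on $R_{p,q}$ with the generators of $C_{p,q}$, and the grids on $T_n$ with the generators of $C_n^{\bowtie}$.*

*Proof.* By unique factorisation, a unit square with bottom $c$ and right side $d$ commutes exactly when its left side is $c\triangleright d$ and its top is $c\triangleleft d$.

Starting from a string on the base path, fill in the unit squares in order of increasing $j-i$, where $(i,j)$ is the lower left corner. When a square is reached, its bottom and right side are labelled, while its other two sides and their common vertex are not. So the string extends uniquely to a labelling in which all unit squares commute.

Such a labelling is the same as a grid, because every path from $(i,j)$ to $(i',j')$ can be pushed across unit squares of the shape to the path through $(i,j')$. ∎

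From now on, generators are grids. If $a,b$ are increasing maps and $a\times b$ sends a shape $\Omega'$ into $\Omega$, then a grid $x$ on $\Omega$ gives a grid $x\circ(a\times b)$ on $\Omega'$. In particular, we can delete or repeat columns and rows.

By the first sentence of the proof, a swap pushes the path along which we read a grid across one unit square. The result of a sequence of swaps therefore depends only on the final path.

Reading along base paths now shows that $\partial_i^h$ deletes column $i$ and $\partial_j^v$ deletes row $j$. In both $C^\Delta$ and $C^{\bowtie}$, the $i$th face deletes column $i$ and row $i$. The three maps become
$$
\nabla x=\sum_{\gamma=(\alpha,\beta)}\operatorname{sgn}(\gamma)\;x\circ(\alpha\times\beta),\qquad
\Pi x=x|_{T_n},\qquad
\Psi x=\sum_{k=0}^n x|_{[0,k]\times[k,n]}. \tag{1}
$$

In the first formula, $\gamma:[p+q]\to R_{p,q}$ runs over the paths from $(0,0)$ to $(p,q)$. It holds because repeating a column or row inserts an identity. The second holds because the path of type $(\mathcal D\mathcal C)^n$ is the staircase. For the third, the path of type $\mathcal D^k\mathcal C^k\mathcal D^{n-k}\mathcal C^{n-k}$ passes through
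$$(0,0),\ (0,k),\ (k,k),\ (k,n),\ (n,n).$$
Its middle part is the base path of $[0,k]\times[k,n]$, which we identify with $R_{k,n-k}$.

## 4. Cutting and joining words

For a set $P$, let $W(P)$ be free abelian on the nonempty words $a=a_0\cdots a_n$ with letters in $P$. Give such a word degree $|a|=n$. Put $\partial=\sum_i(-1)^i\partial_i$, where $\partial_i$ deletes $a_i$, with $\partial=0$ in degree zero. The augmentation $\varepsilon:W(P)\to\mathbb Z$ is $1$ on single letters and $0$ on longer words. Tensor products follow the Koszul sign rule.

We need two augmented complexes:
$$U=W(\mathbb N)\otimes W(\mathbb N),\qquad V=W(\mathbb N^2).$$
The augmentation of $U$ is $\varepsilon\otimes\varepsilon$. In either complex, a basis element is a pair $(a,b)$ of words in $\mathbb N$; in $V$ the two words have the same degree. We also view a word of degree $p$ as a function on $[p]$.

Define the *cut* $A:W(P)\to W(P)\otimes W(P)$ and maps $B:V\to U$ and $S:U\to V$ by
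$$
\begin{aligned}
A(a_0\cdots a_n)&=\sum_{k=0}^n a_0\cdots a_k\otimes a_k\cdots a_n,\\
B(a,b)&=\sum_{k=0}^n a_0\cdots a_k\otimes b_k\cdots b_n,\\
S(a\otimes b)&=\sum_{\gamma=(\alpha,\beta)}\operatorname{sgn}(\gamma)\,(a\circ\alpha,\ b\circ\beta).
\end{aligned}
$$
The last sum is over the paths from $(0,0)$ to $(p,q)=(|a|,|b|)$. Clearly $B$ and $S$ preserve the augmentations.

**Lemma 2.** *$A$, $B$ and $S$ are chain maps.*

*Proof.* In $\partial Aa$, the terms that delete a letter other than a copy of the cut letter add up to $A\partial a$. The others cancel in pairs: $a_0\cdots a_k\otimes a_{k+1}\cdots a_n$ occurs with sign $(-1)^k$ from the cut at $k$, and with sign $(-1)^{k+1}$ from the cut at $k+1$. So $A$ is a chain map. Hence so is $B$, which is $A$ followed by the two coordinate projections.

For $S$, let $p+q>0$. In $\partial S(a\otimes b)$, the vertex $(i,j)$ of a path $\gamma$ is deleted with sign $(-1)^{i+j}\operatorname{sgn}(\gamma)$. Exactly one of three cases occurs.

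- The path turns at $(i,j)$. The term cancels against the one from the path that goes round the other side of that unit square.
- The vertex is the only one of $\gamma$ in column $i$. Deleting it gives a path $\gamma'$ for $\partial_i a\otimes b$, and each such path arises once. We lose a horizontal step preceded by $j$ vertical steps, so the sign is $(-1)^i\operatorname{sgn}(\gamma')$.
- The vertex is the only one of $\gamma$ in row $j$. Deleting it gives a path $\gamma'$ for $a\otimes\partial_j b$, and each such path arises once. We lose a vertical step followed by $p-i$ horizontal steps, so the sign is $(-1)^{p+j}\operatorname{sgn}(\gamma')$.

The surviving terms add up to $S\partial(a\otimes b)$. ∎

For any augmented complex $L$, define chain maps $\pi_1,\pi_2:L\otimes L\to L$ by
$$\pi_1(u\otimes v)=\varepsilon(v)u,\qquad \pi_2(u\otimes v)=\varepsilon(u)v.$$
On $W(P)$, define the *join* by signed concatenation: $J(u\otimes v)=(-1)^{|u|}uv$. A letter deleted from $uv$ comes from either $u$ or $v$, so
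$$\partial(uv)=(\partial u)v+\varepsilon(u)v-(-1)^{|u|}\big(u(\partial v)+\varepsilon(v)u\big).$$
This gives the second of the following identities, and the first is immediate:
$$\pi_1A=\pi_2A=1,\qquad \partial J+J\partial=\pi_2-\pi_1. \tag{2}$$

In particular, $V$ has a cut and a join. We give $U$ a cut and a join by
$$A_U=\tau(A\otimes A),\qquad J_U=(J\otimes\pi_2+\pi_1\otimes J)\tau,$$
where the chain map $\tau$ interchanges the middle two of four tensor factors. The maps $\pi_i$ of $U$ are $(\pi_i\otimes\pi_i)\tau$. So the first identity of (2) holds for $U$. The second holds because
$$(\pi_2-\pi_1)\otimes\pi_2+\pi_1\otimes(\pi_2-\pi_1)=\pi_2\otimes\pi_2-\pi_1\otimes\pi_1 .$$

We now drop the subscripts. Put $g=BS$ on $U$ and $g=SB$ on $V$. In both cases define
$$\boxed{\,h=J(1\otimes g)A.\,} \tag{3}$$
Since $(1\otimes g)A$ is a chain map and $\varepsilon g=\varepsilon$, the identities (2) give
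$$\partial h+h\partial=(\pi_2-\pi_1)(1\otimes g)A=g\pi_2A-\pi_1A=g-1. \tag{4}$$

All these operators are defined by the positions of letters, not by their values. So $h$ commutes with every *substitution* $(a,b)\mapsto(\varphi\circ a,\psi\circ b)$, where $\varphi$ and $\psi$ are maps of letters.

## 5. Proof of the theorem

Let $t$ be one of $\mathrm{Tot}$, $\Delta$, $\bowtie$. We work in $U$ when $t=\mathrm{Tot}$ and in $V$ otherwise. To a basis element $(a,b)$ we assign the shape $R_{|a|,|b|}$ if $t$ is $\mathrm{Tot}$ or $\Delta$, and the shape $T_{|a|}$ if $t$ is $\bowtie$.

Say that $(a,b)$ *fits* in a shape $\Omega$ if $a$ and $b$ are increasing and $a\times b$ maps the shape of $(a,b)$ into $\Omega$. The pairs that fit span a subcomplex $K^t(\Omega)$. A grid $x$ on $\Omega$ defines a map
$$x_*:K^t(\Omega)\to C^t,\qquad x_*(a,b)=x\circ(a\times b).$$
It is a chain map, because deleting a letter of $a$ or $b$ deletes the corresponding column or row.

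If $x$ is itself a generator of $C^t$, then $x=x_*\iota$, where $\iota=(01\cdots p,\ 01\cdots q)$ is the *identity pair* with the same shape as $x$.

### Step 1. The three maps are chain maps

For any grid $x$ on $\Omega$, consider the diagram
$$
\begin{array}{ccccccc}
K^{\mathrm{Tot}}(\Omega)&\xrightarrow{\ S\ }&K^{\Delta}(\Omega)&\hookrightarrow&K^{\bowtie}(\Omega)&\xrightarrow{\ B\ }&K^{\mathrm{Tot}}(\Omega)\\
\downarrow x_*&&\downarrow x_*&&\downarrow x_*&&\downarrow x_*\\
C^{\mathrm{Tot}}&\xrightarrow{\ \nabla\ }&C^{\Delta}&\xrightarrow{\ \Pi\ }&C^{\bowtie}&\xrightarrow{\ \Psi\ }&C^{\mathrm{Tot}}.
\end{array}
$$
The top row is well defined because $S$ only repeats letters and $[0,k]\times[k,n]\subseteq T_n\subseteq R_{n,n}$. The diagram commutes by (1).

For a generator $x$ of $C^{\mathrm{Tot}}$, Lemma 2 now gives
$$\partial\nabla x=\partial x_*S\iota=x_*S\partial\iota=\nabla\partial x.$$
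The same calculation applies to $\Pi$ and $\Psi$, with the inclusion and $B$ in place of $S$.

Let $G:C^t\to C^t$ be the composite that goes once round the triangle. The diagram also shows that $Gx_*=x_*g$.

### Step 2. The homotopy stays inside the shape

We claim that $h\iota\in K^t(\Omega)$ when $\iota$ is the identity pair of shape $\Omega$.

First let $t$ be $\Delta$ or $\bowtie$, so that $\iota$ is the word $(0,0)(1,1)\cdots(n,n)$. Formula (3) reads
$$
h\iota=\sum_{0\le k\le m\le n}\ \sum_{\gamma}\,(-1)^k\operatorname{sgn}(\gamma)\ (0,0)(1,1)\cdots(k,k)\,\gamma, \tag{5}
$$
where $\gamma$ runs over the paths from $(k,m)$ to $(m,n)$, each written as its word of vertices.

Every word $(a,b)$ in (5) is increasing, since $(k,k)\le(k,m)$. Its letters lie in $T_n$, since $\gamma$ stays in $[k,m]\times[m,n]$. Hence
$$a_i\le a_j\le b_j\le n\qquad\text{whenever } i\le j.$$
So the word lies in $K^{\bowtie}(T_n)$. It also lies in $K^\Delta(R_{n,n})$, since $a$ and $b$ take values in $[n]$.

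Now let $t=\mathrm{Tot}$ and $\Omega=R_{p,q}$. Then $(1\otimes g)A\iota$ is a combination of terms $(u\otimes u')\otimes(v\otimes v')$, where $u=0\cdots k$, $u'=0\cdots l$, and $v,v'$ are increasing words in $[k,p]$ and $[l,q]$ respectively. The join sends such a term to an integer combination of $uv\otimes v'$ and $u\otimes u'v'$. Both fit in $R_{p,q}$. This proves the claim.

### Step 3. Evaluate the homotopy on grids

By Step 2, we may define $H:C_n^t\to C_{n+1}^t$ on generators by
$$Hx=x_*h\iota .$$

Let $x$ be a generator of shape $\Omega$, and let $z=(a,b)$ fit in $\Omega$. Let $\iota'$ be the identity pair with the same shape as $z$. Substituting $a$ and $b$ turns $\iota'$ into $z$, so it turns $h\iota'$ into $hz$. Therefore $hz\in K^t(\Omega)$ and
$$x_*hz=(x_*z)_*h\iota'=Hx_*z.$$
Applying this to the faces of $\iota$ gives $H\partial x=x_*h\partial\iota$. By (4) and Step 1,
$$(\partial H+H\partial)x=x_*(\partial h+h\partial)\iota=x_*(g-1)\iota=Gx-x.$$
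So each of the three composites $G$ is chain homotopic to the identity.

Finally, a morphism of matched pairs induces a functor $f:\mathcal E\to\mathcal E'$, and acts on grids by $x\mapsto f\circ x$. Each of $\nabla,\Pi,\Psi,H$ is a signed sum of precompositions with maps that do not depend on the matched pair. They are therefore all natural. Passing to homology, or first applying $\operatorname{Hom}(-,M)$ for an abelian group $M$, gives the natural isomorphisms in the theorem. ∎

## 6. Two remarks on the formula

**Low degrees.** On $C^{\bowtie}$, formula (5) gives $H[v]=[1_v]$ for an object $v$, and
$$H[dc]=[1_{r(d)},d]+[d,c]-[dc,1_{s(c)}].$$
One checks directly that $(\partial H+H\partial)[dc]=[d]+[c]-[dc]$, which is $(\Pi\nabla\Psi-1)[dc]$.

If $\omega$ is a normalised 2-cocycle on $\mathcal E$, written additively, then $\omega\Pi\nabla\Psi-\omega=(\omega H)\partial$. So the cocycle rebuilt from the total cocycle $\omega\Pi\nabla$ differs from $\omega$ by the coboundary of the explicit cochain $dc\mapsto\omega(d,c)$.

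**The classical homotopy.** The terms of (5) with $k<m$ form the Rubio–Morace expression for the Eilenberg–Mac Lane homotopy on normalised chains of a product; see [F, §3]. The terms with $k=m$ are degenerate, and appear because our complexes are unnormalised. Step 2 shows that this classical formula uses only the part of a square grid on and above the diagonal, which is exactly the part that a composable string in $\mathcal C\bowtie\mathcal D$ supplies.
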